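\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Global dispersive flow]
{Global well-posedness of a third-order dispersive flow
into compact almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53; Secondary 35Q55, 35A01, 35A02}
\keywords{Dispersive flow, global existence, interaction Morawetz
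estimate, normal form, smoothing effect}

\begin{abstract}
We prove that the third-order dispersive flow of open curves which
generalizes the Fukumoto--Miyazaki vortex filament equation is globally
well-posed for every compact almost Hermitian target, and for all initial
curves whose velocity lies in $H^s$, $s\geq1$. For such targets Onodera
constructed time-local solutions for integers $s\geq4$, and global
solutions were known for locally Hermitian symmetric spaces. We add a
multiple of the almost complex structure to the connection, and control
the growth of the resulting energy by an interaction Morawetz functional.
Uniqueness holds without auxiliary norms.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}
In this paper $(N,J,g)$ is a smooth compact almost Hermitian manifold
without boundary, $\nabla$ is its Levi-Civita connection and $R$ is the
curvature tensor. Given real constants $a\neq0$ and $b$, we look for a
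mapping $u:\RR\times\RR\to N$ such that
\begin{alignat}{2}
u_t&=a\,\nabla_x^2u_x+J_u\nabla_xu_x+b\,g(u_x,u_x)u_x
&\quad\text{in}\quad&\RR\times\RR,
\label{pde}\\
u(0,x)&=u_0(x)&\quad\text{in}\quad&\RR.
\label{data}
\end{alignat}
Here $\nabla_x$, and later $\nabla_t$, are the covariant derivatives on the
pull-back bundle $u^{-1}TN$.

For $N=\mathbb{S}^2$ and $b=a/2$, \eqref{pde} is the equation of Fukumoto
and Miyazaki \cite{FM} for the unit tangent of a vortex filament with axial
flow. Setting $a=b=0$ gives the one-dimensional Schr\"odinger map equation,
which goes back to Da Rios \cite{DR}.

Let us review what is known. Below, $m$ is an integer and $u_{0x}\in H^m$.
Onodera proved time-local existence and uniqueness for K\"ahler targets when
$m\geq2$ (\cite{O1}, \cite{O2}), and for almost Hermitian targets when
$m\geq4$ (\cite{O2}). Chihara and Onodera \cite{CO} proved the latter result
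for closed curves. The global results rest on conservation laws, and
therefore on symmetry of the target. Nishiyama and Tani \cite{NT},
\cite{TN} treated the Fukumoto--Miyazaki equation. Onodera treated surfaces
of constant curvature $K$ with $b=aK/2$ in \cite{O1}, \cite{O2}, and then
locally Hermitian symmetric spaces ($\nabla J=0$, $\nabla R=0$) with any $b$
and $m\geq2$ in \cite{O3}. To our knowledge, the last is the most general
global result for \eqref{pde} so far. Sun and Wang \cite{SW} obtained global
solutions of a related third-order flow, also on locally symmetric spaces.
For Schr\"odinger maps into compact K\"ahler manifolds, the condition
$\nabla R=0$ was removed by Rodnianski, Rubinstein and Staffilani \cite{RRS}
on the line, and by Wang and Zhou \cite{WZ} on the circle.

Our purpose is to show that on the line neither $\nabla J=0$ nor
$\nabla R=0$ is needed for the global solvability of \eqref{pde}, and that
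one derivative of $u_{0x}$ is enough. We regard $N$ as a submanifold of some
$\RR^d$ by an isometric embedding \cite{Nash}. The usual Sobolev spaces of
vector-valued functions on $\RR$ are denoted by $H^s$, and the $L^2$-norm by
$\|\cdot\|$.

\begin{definition}
\label{def:spaces}
Let $s\geq1$ and let $I$ be an interval. The set $H^{s+1}(\RR;N)$ consists
of all $u\in C(\RR;N)$ with $u_x\in H^s$. We write
$u\in C(I;H^{s+1}(\RR;N))$ if $u\in C(I\times\RR;N)$ and
$u_x\in C(I;H^s)$. A \emph{solution on $I$} is a mapping
$u\in C(I\times\RR;N)$ with $u_x\in L^\infty_{\mathrm{loc}}(I;H^1)$ that
satisfies \eqref{pde}, written as \eqref{ext} below, in the sense of
distributions.
\end{definition}

\begin{theorem}
\label{theorem:main}
Let $(N,J,g)$ be any compact almost Hermitian manifold, $a\neq0$,
$b\in\RR$, and let $s\geq1$ be real. For every $u_0\in H^{s+1}(\RR;N)$ the
problem \eqref{pde}-\eqref{data} has a global solution
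$u\in C(\RR;H^{s+1}(\RR;N))$, with the following properties.
\begin{enumerate}
\item[(i)] Every solution with initial value $u_0$, on any interval
containing $0$, is a restriction of $u$.
\item[(ii)] There is $C$ depending only on $a$, $b$, $N$ and $\|u_{0x}\|$
such that
\[
\|u_x(t)\|=\|u_{0x}\|,\qquad
\|u_x(t)\|_{H^1}\leq Ce^{C|t|}\|u_{0x}\|_{H^1}\qquad(t\in\RR).
\]
\item[(iii)] If $u_{0,n}\in H^{s+1}(\RR;N)$ and $u_{0,n}-u_0\to0$ in
$H^{s+1}$, then the corresponding solutions satisfy $u_n-u\to0$ in
$C([-T,T];H^{s+1})$ for every $T>0$.
\end{enumerate}
\end{theorem}

Thus the local solutions of \cite[Theorem~1.1]{O2} never blow up, and three
derivatives can be dropped from the hypothesis of that theorem.
Theorem~\ref{theorem:main} also contains the result of \cite{O3} for open
curves. It applies, for instance, to every closed oriented surface with an
arbitrary metric, to every compact K\"ahler manifold, and to $\mathbb{S}^6$.
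Our proof uses the noncompactness of the line, and we claim nothing for
closed curves.

The proof has three ingredients. The first is the metric connection
\begin{equation}
D=\nabla_x+\kappa J,\qquad\kappa=\frac{1}{3a},
\label{D}
\end{equation}
whose cube absorbs the second-order term of the equation. When $J$ is the
imaginary unit, this is the familiar change of phase which turns the Hirota
equation into the complex modified KdV equation. The two leading terms of
$D^ku_x$ agree with the pseudodifferential gauge transform of
$\nabla_x^ku_x$ in \cite{CO}. The advantage of $D$ is that it is local, so
that it yields pointwise balance laws for $|u_x|^2$ and $|Du_x|^2$.

The second and main ingredient deals with the failure of energy
conservation. When $\nabla R\neq0$, the time derivative of the energy
contains a term of size $\int|u_x|^3|Du_x|^2dx$. The Sobolev inequality
bounds it only by $C\|Du_x\|^{7/2}$, which does not exclude blow-up. Now for
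the Airy equation $f_t=af_{xxx}$ the center of $|f_x|^2$ travels faster than
the center of $|f|^2$, because
\begin{equation}
\|f\|^2\|f_{xx}\|^2-\|f_x\|^4\geq0.
\label{tao}
\end{equation}
This is the linear case of a monotonicity formula of Tao \cite{Tao}, from
which Dodson \cite{Dodson} built a localized interaction Morawetz estimate
for the defocusing generalized KdV equation. No defocusing sign is available
here. Instead we observe that the left side of \eqref{tao} is itself at
least $\|f\|^{-2}\|f\|_{L^\infty}^4\|f_x\|^2$, and that the same holds for
any metric connection. After localization this controls
$\iint|u_x|^4|Du_x|^2dxdt$, which dominates the bad term. Pairing two
balance laws in order to remove a symmetry assumption on the target is also
the strategy of Wang and Zhou \cite{WZ} for Schr\"odinger maps.

The third ingredient is an $L^2$-estimate for the difference of two
solutions in terms of the $H^1$-norms of their velocities only. It combines
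Kato's smoothing weight \cite{Kato}, which plays the role of the gauge
transformation in \cite{O2}, with one normal form correction in the spirit
of Shatah \cite{Shatah} and Babin, Ilyin and Titi \cite{BIT}.

Section~\ref{section:note} fixes the notation and records the equations for
$D^ku_x$. Section~\ref{section:energy} contains the a priori estimates, and
Section~\ref{section:difference} the estimate of differences.
Theorem~\ref{theorem:main} is proved in Section~\ref{section:proof}. The
equations for $D^ku_x$ are derived in the Appendix.

\section{Geometric Preliminaries}
\label{section:note}
Constants $C$ may always depend on $a$, $b$, $(N,J,g)$ and the embedding.
Dependence on a norm, or on a length of time, means dependence on an upper
bound for it. Integrals without limits are taken over $\RR$. Reversing time
replaces $(a,J,b)$ by $(-a,-J,-b)$, so it suffices to prove estimates for
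$t\geq0$.

For $y\in N$ let $P(y)$ be the orthogonal projection of $\RR^d$ onto $T_yN$,
and let $\tilde J(y)=J_yP(y)$, which is a skew-symmetric matrix. Let $A$ be
the second fundamental form, with the sign for which
$\nabla_xV=V_x+A(u)(u_x,V)$. We extend $A(y)$ to a symmetric bilinear map
$\RR^d\times\RR^d\to(T_yN)^\perp$ by applying $P(y)$ to both arguments, and
we extend $P$, $\tilde J$, $A$ to smooth compactly supported functions of
$y\in\RR^d$. Since
\[
\nabla_x^2u_x=u_{xxx}+\p_x\{A(u)(u_x,u_x)\}+A(u)(u_x,u_{xx}),
\qquad J\nabla_xu_x=\tilde J(u)u_{xx},
\]
equation \eqref{pde} reads
\begin{equation}
\cL u=\p_x\Bigl\{\frac{3a}{2}A(u)(u_x,u_x)+\tilde J(u)u_x\Bigr\}+G(u,u_x),
\qquad\cL=\p_t-a\p_x^3,
\label{ext}
\end{equation}
where $G(y,p)=-\frac a2(dA_y(p))(p,p)-(d\tilde J_y(p))p+b|p|^2p$. In
particular,
\begin{equation}
|\cL u|\leq C(|u_x|+|u_{xx}|),\qquad C=C(\|u_x\|_{H^1}).
\label{Lu}
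\end{equation}

We call a solution \emph{smooth} if it belongs to $C(I;H^{m+1}(\RR;N))$ for
all $m$, and we call $u_0$ smooth if it belongs to $H^{m+1}(\RR;N)$ for all
$m$. By \eqref{ext}, all derivatives of positive order of a smooth solution
lie in $C(I;L^2)$. This justifies all integrations by parts for such
solutions. The only existence result that we use is the following.

\begin{theorem}[Onodera {\cite[Theorem~1.1]{O2}}]
\label{theorem:onodera}
If $m\geq4$ is an integer and $u_0\in H^{m+1}(\RR;N)$, then
\eqref{pde}-\eqref{data} has exactly one solution in
$C([-T,T];H^{m+1}(\RR;N))$, where $T>0$ depends only on $a$, $b$, $N$ and
$\sum_{j\leq4}\|\nabla_x^ju_{0x}\|^2$.
\end{theorem}

The last quantity is bounded in terms of $\|u_{0x}\|_{H^4}$. Hence smooth
data have smooth solutions, which can be continued as long as
$\|u_x(t)\|_{H^4}$ stays bounded.

Since $J$ is skew-symmetric, the operator \eqref{D} satisfies
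$\p_xg(V,W)=g(DV,W)+g(V,DW)$. From $2\sup|V|^2\leq\int|\p_x|V|^2|dx$ we get
\begin{equation}
\|V\|_{L^\infty}^2\leq\|V\|\,\|DV\|,
\label{sobolev}
\end{equation}
and the same holds with $\p_x$ in place of $D$. We write
\[
q=q_0=u_x,\qquad q_k=D^kq,\qquad\rho_k=|q_k|^2 .
\]
By induction, $q_k-\p_x^ku_x$ is a sum of nonconstant monomials in $u_x$ and
its derivatives. Their coefficients are smooth in $u$, and each carries at
most $k-1$ derivatives of $u_x$ in total. Therefore
\begin{equation}
\|q_k-\p_x^ku_x\|\leq C(k,\|u_x\|_{H^{k-1}})\qquad(k\geq2).
\label{equivk}
\end{equation}
Also $\|q_1-u_{xx}\|\leq C\|q\|(1+\|q\|_{L^\infty})$, so both versions of
\eqref{sobolev} give
\begin{equation}
C^{-1}\|u_x\|_{H^1}\leq\|q\|+\|q_1\|\leq C\|u_x\|_{H^1},
\qquad C=C(\|u_x\|).
\label{equiv1}
\end{equation}

Let $\cQ_k$ be the class of finite sums of sections
$\Xi_u(q_{j_1},\dots,q_{j_l})$, where $l\geq1$, $\Xi$ is a smooth tensor
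field on $N$ independent of $u$, and
\[
\max_ij_i\leq k,\qquad j_1+\dots+j_l\leq k+1 .
\]
Because $\nabla_xq_j=q_{j+1}-\kappa Jq_j$, we have
$D\cQ_k\subset\cQ_{k+1}$. The next lemma is proved in the Appendix.

\begin{lemma}
\label{lemma:equations}
A smooth solution satisfies
\begin{align}
\nabla_tq&=aq_3+\kappa q_1-\Gamma q+b\nabla_x(\rho_0q),
\label{q0}\\
\nabla_tq_1&=aq_4+\kappa q_2-\Gamma q_1+aR(q_2,q)q+bD^2(\rho_0q)+W,
\label{q1}\\
\nabla_tq_k&=aq_{k+3}+\Sigma q_{k+1}+W_k\qquad(k\geq1).
\label{qk}
\end{align}
Here $\Gamma$ is a skew-symmetric endomorphism of $u^{-1}TN$, $\Sigma$ is
the symmetric endomorphism
$\Sigma V=\kappa V+aR(V,q)q+2b\,g(V,q)q+b\rho_0V$, $W_k\in\cQ_k$, and
\begin{equation}
|W|\leq C\bigl\{(|q|+|q|^2)|q_1|+|q|^2+|q|^4\bigr\}.
\label{W}
\end{equation}
\end{lemma}

\section{Geometric energy estimates}
\label{section:energy}
In this section $u$ is a smooth solution on $[0,T]$. The central estimate of
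the paper is the following.

\begin{proposition}
\label{prop:H1}
Suppose that $\|u_{0x}\|^2\leq M$. There is $C=C(M)$ such that
\[
\|u_x(t)\|=\|u_{0x}\|,\qquad
\|u_x(t)\|_{H^1}\leq Ce^{Ct}\|u_{0x}\|_{H^1}\qquad(0\leq t\leq T).
\]
\end{proposition}

We need two lemmas. Put
\[
L=\p_t-a\p_x^3-\kappa\p_x,\qquad\eta=\rho_1-\frac{b}{2a}\rho_0^2 .
\]
The quartic correction in the energy density $\eta$ is the one in the
conserved energy of \cite{O3}, which was modeled on \cite{Laurey}.

\begin{lemma}
\label{lemma:balance}
We have
\begin{equation}
L\rho_0=\p_x\Bigl(-3a\rho_1+\frac{3b}{2}\rho_0^2\Bigr),
\qquad
L\eta=\p_x(-3a\rho_2+\alpha)+\beta,
\label{balance}
\end{equation}
where
\begin{equation}
|\alpha|+|\beta|\leq C\bigl\{(1+|q|^3)\rho_1+\rho_0+\rho_0^3\bigr\}.
\label{alphabeta}
\end{equation}
\end{lemma}

\begin{lemma}
\label{lemma:variance}
Let $f$ be a section along $u(t)$ with $f,Df,D^2f\in L^2$, and put
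$\Delta(f)=\|f\|^2\|D^2f\|^2-\|Df\|^4$. Then $\Delta(f)\geq0$ and
\[
\|f\|_{L^\infty}^4\|Df\|^2\leq\|f\|^2\Delta(f).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:balance}]
For every section $V$,
\begin{equation}
2g(aD^3V+\kappa DV-\Gamma V,V)
=(a\p_x^3+\kappa\p_x)|V|^2-3a\p_x|DV|^2 .
\label{airy}
\end{equation}
Since $2g(\nabla_x(\rho_0q),q)=3\rho_0\p_x\rho_0$, the first law follows
from \eqref{q0}. Likewise \eqref{q1} gives
\begin{equation}
L\rho_1=-3a\p_x\rho_2+2a\,g(R(q_2,q)q,q_1)
+2b\,g(D^2(\rho_0q),q_1)+2g(W,q_1).
\label{Lrho1}
\end{equation}
Let $\sigma=g(R(q_1,q)q,q_1)$. By the symmetries of $R$, the relation
$\nabla_xq_j=q_{j+1}-\kappa Jq_j$ and $R(q_1,q_1)=0$, we have
$\p_x\sigma=2g(R(q_2,q)q,q_1)+\tau$, where
\[
\tau=g\bigl((\nabla_xR)(q_1,q)q-2\kappa R(Jq_1,q)q-2\kappa R(q_1,Jq)q,
\,q_1\bigr).
\]
Thus $|\tau|\leq C(|q|^2+|q|^3)\rho_1$. Next, denoting $\p_x$ by a prime,
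\begin{align*}
2g(D^2(\rho_0q),q_1)
&=\rho_0''\rho_0'+4\rho_0'\rho_1+\rho_0\rho_1'
=\bigl(\tfrac12(\rho_0')^2+\rho_0\rho_1\bigr)'+3\rho_0'\rho_1,\\
L(\rho_0^2)&=2\rho_0L\rho_0-6a\rho_0'\rho_0''\\
&=\bigl(-6a\rho_0\rho_1+2b\rho_0^3-3a(\rho_0')^2\bigr)'+6a\rho_0'\rho_1 .
\end{align*}
When we subtract $\frac{b}{2a}L(\rho_0^2)$ from \eqref{Lrho1}, the terms
$\rho_0'\rho_1$ cancel. We obtain the second law with
\[
\alpha=a\sigma+2b(\rho_0')^2+4b\rho_0\rho_1-\frac{b^2}{a}\rho_0^3,
\qquad\beta=2g(W,q_1)-a\tau .
\]
Now \eqref{alphabeta} follows from \eqref{W}, from
$(\rho_0')^2\leq4\rho_0\rho_1$, and from
$(|q|^2+|q|^4)|q_1|\leq\rho_0\rho_1+\rho_0+\rho_0^3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:variance}]
We may assume $Df\neq0$. Put $\mu=\|Df\|^2/\|f\|^2$ and $F=D^2f+\mu f$.
Integrating by parts,
\[
\|F\|^2=\|D^2f\|^2-2\mu\|Df\|^2+\mu^2\|f\|^2=\frac{\Delta(f)}{\|f\|^2}.
\]
The function $|Df|^2+\mu|f|^2$ vanishes at $\pm\infty$ and has derivative
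$2g(Df,F)$. Hence $\mu\|f\|_{L^\infty}^2\leq\|Df\|\,\|F\|$. Squaring this
inequality gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H1}]
Integrating the first law in \eqref{balance}, we see that $\|q\|$ is
constant. From now on constants may depend on $M$. Let $\chi(x)=1/\cosh x$.
Then
\begin{equation}
0<\chi\leq1,\qquad|\chi'|\leq\chi,\qquad|\chi^{(k)}|\leq C_k\chi,
\qquad\int\chi^2dx=2 .
\label{chi}
\end{equation}
Define the local average
\begin{equation}
[F](y)=\int\chi(x-y)^2F(x)\,dx .
\label{average}
\end{equation}
It commutes with differentiation, and $\int[F]dy=2\int Fdx$. Set
\[
\nu(t,y)=\sup_x\chi(x-y)|q(t,x)|,\qquad\omega=[\rho_0+\rho_1],
\]
\[
X(t)=\int\omega\,dy,\qquad Y(t)=\int\nu^4\omega\,dy,\qquad
Z(t)=\int(1+\nu^3)\omega\,dy .
\]
Thus $X=2(\|q\|^2+\|q_1\|^2)$, and for every $\delta>0$
\begin{equation}
X\leq Z\leq\delta Y+C_\delta X .
\label{young}
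\end{equation}

\emph{Step 1: the error terms.} We have
\[
\int\chi^5dx\int|q|^3\rho_1dx
=\iint\chi(x-y)^5|q(x)|^3\rho_1(x)\,dxdy\leq\int\nu^3\omega\,dy,
\]
and $\int\rho_0^3dx\leq M^2\|q_1\|^2$ by \eqref{sobolev}. Hence
\eqref{alphabeta} gives
\begin{equation}
\int(|\alpha|+|\beta|)dx\leq CZ .
\label{errors}
\end{equation}
In particular, the energy $E=\int\eta\,dx$ satisfies
\begin{equation}
\frac{dE}{dt}\leq CZ .
\label{dE}
\end{equation}

\emph{Step 2: a lower bound for $[\rho_0][\rho_2]-[\rho_1]^2$.} Fix $(t,y)$,
write $\chi$ for $\chi(\cdot-y)$, and let $f=\chi q$. Then
$\|f\|^2=[\rho_0]\leq M$, $\|f\|_{L^\infty}=\nu$, and
\begin{align*}
|Df|^2&=\chi^2\rho_1+\chi\chi'\p_x\rho_0+(\chi')^2\rho_0,\\
|D^2f|^2&=\chi^2\rho_2+2\chi\chi'\p_x\rho_1
+\chi\chi''(\p_x^2\rho_0-2\rho_1)+|2\chi'q_1+\chi''q|^2 .
\end{align*}
Integrating by parts and using \eqref{chi}, we get
\[
\bigl|\|Df\|^2-[\rho_1]\bigr|\leq C[\rho_0],\qquad
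\bigl|\|D^2f\|^2-[\rho_2]\bigr|\leq C\omega .
\]
It follows that $\Delta(f)\leq[\rho_0][\rho_2]-[\rho_1]^2+C\omega$, that
$\omega\leq\|Df\|^2+C$, and, by \eqref{sobolev}, that
\begin{equation}
\nu^4\leq C\omega .
\label{nu}
\end{equation}
Lemma~\ref{lemma:variance} now yields
\begin{equation}
\nu^4\omega\leq M\Delta(f)+C\nu^4
\leq M\bigl([\rho_0][\rho_2]-[\rho_1]^2\bigr)+C\omega .
\label{coercive}
\end{equation}

\emph{Step 3: the interaction functional.} Let
\[
\Theta(t,y)=\int_{-\infty}^y[\rho_0](t,y')\,dy',\qquad
\cI(t)=\int\Theta\,[\eta]\,dy .
\]
Then $0\leq\Theta\leq2M$, and $L\Theta=-3a[\rho_1]+\frac{3b}{2}[\rho_0^2]$
by \eqref{balance}. The spatial part of $L$ is skew-symmetric, so
\begin{align*}
\frac{d\cI}{dt}
&=\int\bigl\{(L\Theta)[\eta]+\Theta\,[L\eta]\bigr\}dy\\
&=3a\int\bigl([\rho_0][\rho_2]-[\rho_1]^2\bigr)dy\\
&\quad+\int\Bigl\{3b[\rho_1][\rho_0^2]-\frac{3b^2}{4a}[\rho_0^2]^2
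-[\rho_0][\alpha]+\Theta[\beta]\Bigr\}dy .
\end{align*}
By the definition of $\nu$ we have $[\rho_0^2]\leq M\nu^2$. Hence
$[\rho_1][\rho_0^2]\leq M\nu^2\omega$, and $[\rho_0^2]^2\leq C\omega$ by
\eqref{nu}. Together with \eqref{errors}, this bounds the last integral in
absolute value by $CZ$. Since $3a\kappa=1$, \eqref{coercive} gives
\begin{equation}
Y\leq\kappa M\frac{d\cI}{dt}+CZ .
\label{morawetz}
\end{equation}

\emph{Step 4: conclusion.} By \eqref{sobolev},
$\int\rho_0^2dx\leq M\|q\|\|q_1\|$. Hence $|E|+|\cI|\leq CX$, and
$E+C_0\|q\|^2\geq X/4$ for some $C_0=C_0(M)$. We can therefore fix
$\ep=\ep(M)\in(0,1)$ so that
\[
\cE=E+C_0\|q\|^2-\ep\kappa M\cI
\]
satisfies $X/8\leq\cE\leq CX$. By \eqref{dE}, \eqref{morawetz}, and
\eqref{young} with $\delta$ small,
\[
\frac{d\cE}{dt}\leq CZ-\ep Y\leq CX\leq C\cE .
\]
The Gronwall inequality and \eqref{equiv1} finish the proof.
\end{proof}

From the third derivative of $u_x$ on, the classical energy method applies
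to $q_k$. The second derivative will be handled differently in
Section~\ref{section:proof}.

\begin{lemma}
\label{lemma:high}
Let $k\geq3$ and $\sup_{[0,T]}\|u_x\|_{H^{k-1}}\leq\Lambda$. Then
\[
\sup_{[0,T]}\|u_x\|_{H^k}\leq C(k,T,\Lambda)(1+\|u_{0x}\|_{H^k}).
\]
\end{lemma}

\begin{proof}
By \eqref{sobolev}--\eqref{equiv1}, $q_j$ is bounded in $L^2$ for
$j\leq k-1$ and in $L^\infty$ for $j\leq k-2$. Since $\Sigma$ is symmetric,
\eqref{qk} gives
\[
\frac{d}{dt}\|q_k\|^2
=-\int g\bigl((D\Sigma-\Sigma D)q_k,q_k\bigr)dx+2\int g(W_k,q_k)dx .
\]
The endomorphism $D\Sigma-\Sigma D$ involves only $q$ and $q_1$, so it is
bounded. A monomial in $\cQ_k$ has at most one factor $q_j$ with $j\geq k-1$,
except when $k=3$ and it consists of two factors $q_2$ and some factors $q$.
In that case we use $\|q_2\|_{L^\infty}\leq C\|q_3\|^{1/2}$. In all cases
$\|W_k\|\leq C(1+\|q_k\|)$. The Gronwall inequality and \eqref{equivk} give
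the result.
\end{proof}

\section{Estimates for differences of solutions}
\label{section:difference}
This section concerns solutions in the sense of Definition~\ref{def:spaces},
which need not be smooth.

\begin{proposition}
\label{prop:difference}
Let $u$, $v$ be solutions on $[0,T]$ such that
$\|u_x(t)\|_{H^1}+\|v_x(t)\|_{H^1}\leq\Lambda$ and $u(0)-v(0)\in L^2$. Then
\[
\sup_{[0,T]}\|u-v\|\leq C(T,\Lambda)\,\|u(0)-v(0)\| .
\]
\end{proposition}

\begin{proof}
Constants may depend on $T$ and $\Lambda$. Put $U=(u,v)$ and $z=u-v$. By
\eqref{Lu}, $z_t\in L^\infty(0,T;H^{-1})$. Since $z(0)\in L^2$ and
$z_x\in L^\infty(0,T;H^1)$, it follows that $z\in L^\infty(0,T;H^2)$.

We use two identities. Let $F\in L^\infty(0,T;H^1)$ and
$\cL F=\p_x\Phi_1+\Phi_0$ with $\Phi_0,\Phi_1\in L^\infty(0,T;L^2)$, and let
$\theta(x)$ be bounded together with its derivatives. Then
\begin{equation}
\frac{d}{dt}\int\theta|F|^2dx
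=\int\bigl\{3a\theta'|F_x|^2-a\theta'''|F|^2
-2(\theta F)_x\cdot\Phi_1+2\theta F\cdot\Phi_0\bigr\}dx .
\label{kato}
\end{equation}
Secondly, for scalar functions the Leibniz rule gives
\begin{equation}
\begin{aligned}
\cL(r\zeta z)&=(\cL r)\zeta z+r(\cL\zeta)z+r\zeta\cL z+3a\,r_x\zeta_xz_x\\
&\quad-3a\,\p_x(r_x\zeta_xz+r_x\zeta z_x+r\zeta_xz_x).
\end{aligned}
\label{leibniz}
\end{equation}
Mollification in $x$ commutes with $\cL$, and this proves \eqref{kato}, in
its time-integrated form, at the stated regularity. We shall apply
\eqref{leibniz} and the chain rule for $\cL$ only to bounded functions $F$
with $F_x\in L^\infty(0,T;H^1)$ and $\cL F\in L^\infty(0,T;L^2)$. The
resulting formulas involve only $F$, $F_x$, $F_{xx}$ and $\cL F$, the last
two linearly, so they are justified in the same way.

\emph{Step 1: a weight independent of time.} With the notation
\eqref{average}, define $h>0$ by
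\[
h^2=\chi^2+\bigl[|U_x(0)|^2\bigr]
+\int_0^T\bigl[|U_x(t)|^2+|U_{xx}(t)|^2\bigr]dt .
\]
By \eqref{chi},
\begin{equation}
\|h\|+\|h\|_{L^\infty}\leq C,\qquad|(h^2)^{(k)}|\leq C_kh^2,\qquad
h(x)\leq e^{|x-y|}h(y).
\label{h}
\end{equation}
Apply \eqref{kato} with $F=U_x$, $\Phi_1=\cL U$, $\Phi_0=0$ and
$\theta=\chi(\cdot-y)^2$. In view of \eqref{Lu}, we get the first of the
inequalities
\begin{equation}
\bigl[|U_x(t)|^2\bigr](y)\leq Ch(y)^2,\qquad|U_x(t,y)|^2\leq Ch(y).
\label{maximal}
\end{equation}
The second follows from the first and from
$\|F\|_{L^\infty}^2\leq\|F\|\|F_x\|$ with $F=\chi(\cdot-y)U_x$.

In the rest of the proof, two functions of $t$ are related by $\equiv$ if
their difference is bounded in absolute value by $C\|z\|(\|z\|+\|hz_x\|)$.

\emph{Step 2: the weighted energy.} Subtracting the two equations
\eqref{ext} gives
\[
\cL z=\p_x\Phi_1+\Phi_0,\qquad\Phi_1=Bz_x+B_1z,\qquad\Phi_0=B_2z_x+B_3z,
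\]
where
\[
BV=\frac{3a}{2}A(u)(u_x+v_x,V)+\tilde J(u)V .
\]
The entries of the matrices $B_1$, $B_2$, $B_3$ are polynomials in $U_x$
without constant term, whose coefficients are smooth functions of $U$. For
$B_2$ this uses that $G(y,p)$ vanishes to second order at $p=0$. In
particular,
\begin{equation}
|\Phi_0|+|\Phi_1|\leq C(|z|+|z_x|).
\label{Phi}
\end{equation}
Recall that $\tilde J(u)$ is skew-symmetric and that $A(u)$ takes normal
values. The normal part of $z_x$ at $u$ is
$(1-P(u))z_x=(P(u)-P(v))v_x$. Hence, by \eqref{maximal},
\begin{equation}
|z_x\cdot Bz_x|\leq C|U_x|^2|z||z_x|\leq Ch|z||z_x| .
\label{B}
\end{equation}
Let
\[
\psi(x)=1+|\kappa|\|h\|^2-\kappa\int_{-\infty}^xh(y)^2dy,
\]
so that $1\leq\psi\leq C$ and $3a\psi'=-h^2$. Apply \eqref{kato} with $F=z$
and $\theta=\psi$. By \eqref{h}, \eqref{Phi} and \eqref{B}, the integrals of
$\psi'''|z|^2$, $\psi'z\cdot\Phi_1$, $\psi z_x\cdot Bz_x$ and
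$\psi z\cdot B_3z$ are $\equiv0$. By \eqref{maximal}, so are the
contributions of the monomials of degree at least two in $B_1$ and $B_2$.
Only their linear parts remain:
\begin{equation}
\frac{d}{dt}\int\psi|z|^2dx+\|hz_x\|^2
\equiv\sum_{i,j,k}\int c_{ijk}\,U^i_x\,z^jz^k_x\,dx .
\label{weighted}
\end{equation}
Each $c=c_{ijk}$ has the form $\psi\,\phi(U)$ with $\phi$ smooth. Since
\[
\cL(\phi(U))=d\phi(\cL U)-3a\,d^2\phi(U_x,U_{xx})-a\,d^3\phi(U_x,U_x,U_x),
\]
\eqref{Lu} and \eqref{h} show that
\begin{equation}
|c|+|c_x|+\|\cL c\|\leq C .
\label{c}
\end{equation}

\emph{Step 3: the normal form.} For $\lambda\geq2$ let
\[
KF(x)=\int_{-\infty}^xe^{-\lambda(x-y)}F(y)\,dy .
\]
Then $\p_xK=1-\lambda K$, and $K$ has norm at most $1/\lambda$ on $L^2$ and
on $L^\infty$. Moreover $\|hKF\|\leq\|hF\|$ by \eqref{h} and the Young
inequality. Put
\[
r=KU_x,\qquad\zeta=Kz,\qquad
\cN=\kappa\sum_{i,j,k}\int c_{ijk}\,r^i\zeta^jz^kdx .
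\]
We have $|\cN|\leq C\lambda^{-2}\|z\|^2$ with $C$ independent of $\lambda$.
Fix $\lambda=\lambda(T,\Lambda)$ so that
\begin{equation}
|\cN|\leq\tfrac12\|z\|^2 .
\label{small}
\end{equation}
The Schwarz inequality and \eqref{maximal} give $|r|\leq Ch$. From
$r_x=U_x-\lambda r$, $\cL r=(1-\lambda K)\cL U$ and
$\cL\zeta=(1-\lambda K)\Phi_1+K\Phi_0$ we then obtain
\begin{equation}
\begin{gathered}
|r|\leq Ch,\qquad|r_x|\leq|U_x|+Ch\leq C,\qquad\|\cL r\|\leq C,\\
\|\zeta\|_{H^1}+\|\zeta\|_{L^\infty}\leq C\|z\|,\qquad
\|h\cL\zeta\|\leq C(\|z\|+\|hz_x\|).
\end{gathered}
\label{rzeta}
\end{equation}
On each interval $I_n=[n,n+1]$ we have $\int_{I_n}h^{-2}|r_x|^2dx\leq C$, by
\eqref{h}, \eqref{maximal} and \eqref{rzeta}. Therefore
\begin{equation}
\int|r_x||\zeta||z_x|dx
\leq C\Bigl(\sum_{n\in\mathbb{Z}}\|\zeta\|_{L^\infty(I_n)}^2\Bigr)^{1/2}
\|hz_x\|\leq C\|z\|\|hz_x\| .
\label{mixed}
\end{equation}

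Fix $i,j,k$ and omit them from the notation. Since
$U_xz=r_x\zeta_x+\lambda r_x\zeta+\lambda rz$, \eqref{rzeta} and
\eqref{mixed} imply
\begin{equation}
\int c\,U_xzz_xdx\equiv\int c\,r_x\zeta_xz_xdx .
\label{replace}
\end{equation}
On the other hand, \eqref{leibniz} and integration by parts give
\begin{align*}
\frac{d}{dt}\int c\,r\zeta z\,dx-3a\int c\,r_x\zeta_xz_xdx
&=3a\int c_x(r_x\zeta_xz+r_x\zeta z_x+r\zeta_xz_x)dx\\
&\quad+\int(r\cL c+c\cL r)\zeta z\,dx+\int c\,rz\,\cL\zeta\,dx\\
&\quad+\int\{c\,r\zeta\Phi_0-(c\,r\zeta)_x\Phi_1\}dx .
\end{align*}
The first integral on the right is $\equiv0$ by \eqref{c}, \eqref{rzeta} and
\eqref{mixed}. The second is bounded by $C\|\zeta\|_{L^\infty}\|z\|$ and the
third by $C\|z\|\|h\cL\zeta\|$, so both are $\equiv0$. The integrand of the
fourth is bounded by
\[
C\bigl\{h(|\zeta|+|\zeta_x|)+|r_x||\zeta|\bigr\}(|z|+|z_x|),
\]
so this integral is $\equiv0$ as well. Combining this with \eqref{weighted}
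and \eqref{replace}, we arrive at
\[
\frac{d}{dt}\Bigl(\int\psi|z|^2dx-\cN\Bigr)
\leq-\|hz_x\|^2+C\|z\|(\|z\|+\|hz_x\|)\leq C\|z\|^2 .
\]
By \eqref{small}, the quantity in parentheses lies between
$\frac12\|z\|^2$ and $C\|z\|^2$. The Gronwall inequality completes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}
We begin with smooth data.

\begin{proposition}
\label{prop:smooth}
If $u_0$ is smooth, then \eqref{pde}-\eqref{data} has a smooth solution on
$\RR$. For every integer $m\geq1$ and every $T>0$,
\begin{equation}
\sup_{|t|\leq T}\|u_x(t)\|_{H^{m+1}}
\leq C(m,T,\|u_{0x}\|_{H^m})\,(1+\|u_{0x}\|_{H^{m+1}}).
\label{tame}
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be the smooth solution given by Theorem~\ref{theorem:onodera} on its
maximal interval $[0,T^*)$, and let $T\leq T^*$ be finite. By
Proposition~\ref{prop:H1}, $\|u_x(t)\|_{H^1}$ is bounded on $[0,T)$ in terms
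of $T$ and $\|u_{0x}\|_{H^1}$. Apply Proposition~\ref{prop:difference} to
$u$ and its time translate $u(\cdot+\delta)$, divide by $\delta$, and let
$\delta\to0$. Since $u_t\in C([0,T);L^2)$, this gives
\[
\|u_t(t)\|\leq C(T,\|u_{0x}\|_{H^1})\|u_t(0)\|\qquad(0\leq t<T).
\]
By \eqref{Lu}, $\|u_t-au_{xxx}\|\leq C(T,\|u_{0x}\|_{H^1})$. Thus
\eqref{tame} holds on $[0,T)$ for $m=1$. It follows for $m\geq2$ by
induction, using Lemma~\ref{lemma:high} with $k=m+1$. If $T^*$ were finite,
$\|u_x\|_{H^4}$ would be bounded on $[0,T^*)$, and
Theorem~\ref{theorem:onodera} would continue $u$ past $T^*$. Hence
$T^*=\infty$. Negative times are covered by time reversal.
\end{proof}

To pass to general data we use the method of Bona and Smith \cite{BS}, in
the dyadic form explained in \cite{IT}.

\begin{proof}[Proof of existence and of {\rm(ii)}]
Let $m$ be the integer part of $s$, and put $\vartheta=m+1-s\in(0,1]$. Let
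$S_k$ be the Fourier multiplier with symbol $\varphi(2^{-k}\xi)$, where
$\varphi\in C_0^\infty((-2,2))$ is real, even and equal to $1$ on $[-1,1]$.
Let $\pi\in C_0^\infty(\RR^d;\RR^d)$ agree near $N$ with the nearest point
projection onto $N$. Since
$\|S_ku_0-u_0\|_{L^\infty}\leq C2^{-k}\|u_{0x}\|_{H^1}$, there is
$k_0=k_0(\|u_{0x}\|_{H^1})\geq0$ such that
\[
u_0^k=\pi(S_ku_0),\qquad k\geq k_0,
\]
are smooth $N$-valued data. They converge uniformly to $u_0$. Let $u^k$ be
the corresponding global smooth solutions, and put
\[
\gamma_k=\gamma_k(u_0)
=2^{-\vartheta k}\bigl(1+\|\p_x^{m+1}S_{k+2}u_{0x}\|\bigr).
\]
By the Plancherel theorem,
\begin{equation}
\sum_{k\geq0}2^{-2\vartheta k}\|\p_x^{m+1}S_{k+2}F\|^2\leq C\|F\|_{H^s}^2,
\label{plancherel}
\end{equation}
so $(\gamma_k)\in\ell^2$.

Fix $T>0$, and let constants depend on $s$, $T$ and $\|u_{0x}\|_{H^s}$. The
chain rule gives $\|\p_xu_0^k\|_{H^m}\leq C$ and
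\[
\|\p_xu_0^k\|_{H^{m+1}}+\|\p_xu_0^{k+1}\|_{H^{m+1}}
\leq C2^{\vartheta k}\gamma_k .
\]
Since $\pi$ is Lipschitz and $m+2-\vartheta=s+1$, we also have
\[
\|u_0^{k+1}-u_0^k\|\leq C\|(S_{k+1}-S_k)u_0\|\leq C2^{-(s+1)k}\gamma_k .
\]
By Propositions~\ref{prop:H1}, \ref{prop:difference} and \ref{prop:smooth},
the differences $z_k=u^{k+1}-u^k$ satisfy
\[
2^{(s+1)k}\|z_k(t)\|+2^{-\vartheta k}\|z_k(t)\|_{H^{m+2}}\leq C\gamma_k
\qquad(|t|\leq T).
\]
In other words $\|w_k\widehat{z_k}(t)\|\leq C\gamma_k$, where
$w_k(\xi)=2^{(s+1)k}+2^{-\vartheta k}\langle\xi\rangle^{m+2}$ and
$\langle\xi\rangle=(1+\xi^2)^{1/2}$. The numbers
\[
\frac{\langle\xi\rangle^{s+1}}{w_k(\xi)}
\leq\min\bigl\{(2^{-k}\langle\xi\rangle)^{s+1},
(2^{-k}\langle\xi\rangle)^{-\vartheta}\bigr\}
\]
are square summable in $k$, with a bound independent of $\xi$. The Schwarz
inequality in $k$ therefore gives
\begin{equation}
\sup_{|t|\leq T}\|u^l(t)-u^k(t)\|_{H^{s+1}}^2\leq C\sum_{j\geq k}\gamma_j^2
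\qquad(l>k\geq k_0).
\label{cauchy}
\end{equation}
Thus $u^l-u^{k_0}$ converges in $C([-T,T];H^{s+1})$ for every $T$, and in
particular uniformly. The limit $u$ of $u^l$ is $N$-valued, lies in
$C(\RR;H^{s+1}(\RR;N))$, and satisfies \eqref{ext} and \eqref{data}.
Assertion (ii) follows by passing to the limit in
Proposition~\ref{prop:H1}.
\end{proof}

\begin{proof}[Proof of uniqueness]
Assertion (i) is the case $u(0)=v(0)$ of
Proposition~\ref{prop:difference}, applied in both time directions.
\end{proof}

\begin{proof}[Proof of continuous dependence]
Let $u_{0,n}$ be as in (iii). The integer $k_0$ and the constants above can
be chosen independently of $n$. By \eqref{plancherel},
$(\gamma_j(u_{0,n}))_j\to(\gamma_j(u_0))_j$ in $\ell^2$. Fix $k\geq k_0$.
Since $\|u_{0,n}^k-u_0^k\|\leq C\|u_{0,n}-u_0\|$,
Proposition~\ref{prop:difference} shows that $u_n^k-u^k\to0$ in
$C([-T,T];L^2)$. This sequence is bounded in $C([-T,T];H^{m+2})$ by
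\eqref{tame}. As $s+1<m+2$, it tends to $0$ in $C([-T,T];H^{s+1})$. Letting
$l\to\infty$ in \eqref{cauchy}, both for $u$ and for $u_n$, we conclude that
\[
\limsup_{n\to\infty}\sup_{|t|\leq T}\|u_n(t)-u(t)\|_{H^{s+1}}^2
\leq C\sum_{j\geq k}\gamma_j(u_0)^2 .
\]
The right side tends to $0$ as $k\to\infty$. This proves (iii), and with it
Theorem~\ref{theorem:main}.
\end{proof}

\section{Appendix}
\label{section:appendix}
Here we prove Lemma~\ref{lemma:equations}. Let $J'$, $J''$, $J'''$ be the
successive covariant $x$-derivatives of the endomorphism $J_u$. Let
$J_l=\nabla^lJ$, an endomorphism-valued $l$-linear form on $TN$. Then
\begin{equation}
\begin{gathered}
J'=J_1(q),\qquad J''=J_1(\nabla_xq)+J_2(q,q),\\
J'''=J_1(\nabla_x^2q)+2J_2(q,\nabla_xq)+J_2(\nabla_xq,q)+J_3(q,q,q).
\end{gathered}
\label{Jder}
\end{equation}
These endomorphisms are skew-symmetric. Differentiating $J^2=-1$ gives
$JJ'=-J'J$, so $JJ'$ is skew-symmetric too. Expanding the powers of $D$,
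\begin{align}
D^2&=\nabla_x^2+2\kappa J\nabla_x+\kappa J'-\kappa^2,
\label{D2}\\
D^3&=\nabla_x^3+3\kappa J\nabla_x^2+3\kappa J'\nabla_x-3\kappa^2\nabla_x
+\kappa J''+\kappa^2JJ'-\kappa^3J .
\nonumber
\end{align}
Since $3a\kappa=1$, the second formula can be written as
\[
a\nabla_x^3+J\nabla_x^2+J'\nabla_x=aD^3+\kappa D-\Gamma,\qquad
\Gamma=\tfrac13(J''+\kappa JJ'+2\kappa^2J),
\]
and $\Gamma$ is skew-symmetric. Applying $\nabla_x$ to \eqref{pde} and using
$\nabla_xu_t=\nabla_tq$, we obtain \eqref{q0}.

Next, with the convention
$\nabla_t\nabla_x-\nabla_x\nabla_t=R(u_t,u_x)$, we have
\begin{equation}
\nabla_tD-D\nabla_t=R(u_t,q)+\kappa J_1(u_t).
\label{commutator}
\end{equation}
By \eqref{pde} and \eqref{D2},
\begin{equation}
u_t=aq_2+\tfrac13(Jq_1-J'q)+\bigl(\tfrac23\kappa+b\rho_0\bigr)q .
\label{ut}
\end{equation}
Apply $D$ to \eqref{q0}, and use \eqref{commutator}, \eqref{ut} and
$R(q,q)=0$. This gives \eqref{q1} with
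\[
W=\tfrac13R(Jq_1-J'q,q)q-b\kappa D(\rho_0Jq)+\Omega q,\qquad
\Omega=\kappa J_1(u_t)-(D\Gamma-\Gamma D).
\]
Here $D(\rho_0Jq)=2g(q_1,q)Jq+\rho_0(J'q+Jq_1)$, so the first two terms of
$W$ are bounded by $C(|q|^2|q_1|+|q|^4)$. The two parts of $\Omega$ are
\begin{align*}
\kappa J_1(u_t)&=\tfrac13J_1(\nabla_x^2q)+\kappa J_1(J\nabla_xq+b\rho_0q),\\
D\Gamma-\Gamma D&=\tfrac13J'''
+\tfrac{\kappa}{3}\bigl(J'J'+JJ''+2\kappa J'+[J,J''+\kappa JJ']\bigr),
\end{align*}
where $[\cdot,\cdot]$ is the commutator. By \eqref{Jder}, the terms
$\frac13J_1(\nabla_x^2q)$ cancel. Substituting $\nabla_xq=q_1-\kappa Jq$ in
what remains, we find
\[
|\Omega|\leq C\bigl\{(1+|q|)|q_1|+|q|+|q|^3\bigr\}.
\]
This proves \eqref{W}. The same formulas show that $W\in\cQ_1$.

Finally,
$D^2(\rho_0q)=2g(q_2,q)q+\rho_0q_2+2\rho_1q+4g(q_1,q)q_1$. Hence \eqref{qk}
holds for $k=1$ with
\[
W_1=W-\Gamma q_1+2b\rho_1q+4b\,g(q_1,q)q_1\in\cQ_1 .
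\]
If \eqref{qk} holds for some $k\geq1$, then by \eqref{commutator} it holds
for $k+1$ with
\[
W_{k+1}=DW_k+(D\Sigma-\Sigma D)q_{k+1}+R(u_t,q)q_k+\kappa J_1(u_t)q_k .
\]
The endomorphism $D\Sigma-\Sigma D$ is a polynomial in $q$ and $q_1$ of
degree at most one in $q_1$. Together with \eqref{ut}, this shows that each
of the four terms belongs to $\cQ_{k+1}$. The symmetry of $\Sigma$ follows
from that of the curvature tensor. \qed

\end{document}
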